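\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{An integral test for the explosion of\\ a stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u\ge0$ solve $\partial_tu=-(-\Delta)^{\alpha/2}u+\sigma(u)\xi$ on the circle, where $1<\alpha\le2$, $\xi$ is space-time white noise, and $\sigma$ is superlinear with regular growth. We prove that the probability that $u$ reaches height $h$ is comparable to the reciprocal of $\int_1^h(z/\sigma(z))^{2/(\alpha-1)}\,\d z$. Hence $u$ explodes with positive probability if and only if this integral converges as $h\to\infty$. For the classical heat equation the condition is $\int^\infty z^2\sigma(z)^{-2}\,\d z<\infty$. We also prove explosion for spatially correlated noise, in every dimension, above the exponent at which the known non-explosion theorem stops.
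\end{abstract}

\section{Introduction and main results}
This paper is about the equation
\begin{equation}\label{SHE}
	\frac{\partial}{\partial t}u_t(x)=\cL u_t(x)+\sigma(u_t(x))\,\xi,
	\qquad \cL:=-(-\Delta)^{\alpha/2},\tag{SHE}
\end{equation}
on the circle $\T:=\R/\Z$. Here $1<\alpha\le2$, and $\xi$ is space-time white noise. The initial function $u_0$ is non random, continuous, nonnegative and not identically zero. The coefficient $\sigma$ is locally Lipschitz and nondecreasing on $[0,\infty)$, and vanishes only at $0$. We assume that there are constants $K\ge1$ and $1<a\le b<\infty$ such that
\begin{equation}\label{H}
	K^{-1}r^a\le\frac{\sigma(rz)}{\sigma(z)}\le Kr^b
	\qquad\text{for all $r,z\ge1$}.\tag{H}
\end{equation}
For instance, \eqref{H} holds whenever $\sigma$ is regularly varying at infinity with index greater than one.

There is a unique continuous solution $u\ge0$ up to the \emph{explosion time}
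\[
	\zeta:=\sup_{h>0}\zeta_h,\qquad\text{where}\qquad
	\zeta_h:=\inf\{t\ge0:\ \|u_t\|_\infty\ge h\}.
\]
We ask for which $\sigma$ the noise alone can make $\zeta$ finite. The answer involves the functions
\begin{equation}\label{ell}
	\ell(z):=\left(\frac{z}{\sigma(z)}\right)^{2/(\alpha-1)}
	\qquad\text{and}\qquad
	\cS(h):=\int_1^h\ell(z)\,\d z.
\end{equation}

\begin{theorem}\label{th:main}
	For every $T>0$ there are constants $c,C\in(0,\infty)$ such that
	\begin{equation}\label{eq:main}
		\frac{c}{\cS(h)}\le\P\{\zeta_h\le T\}\le\P\{\zeta_h<\infty\}\le\frac{C}{\cS(h)}
		\qquad\text{for all $h\ge2$}.
	\end{equation}
\end{theorem}

Thus $\cS$ does for \eqref{SHE} what the scale function does for a one-dimensional diffusion. In particular, it yields an analogue of Feller's test.

\begin{corollary}\label{cor:test}
	If
	\begin{equation}\label{test}
		\int_1^\infty\left(\frac{z}{\sigma(z)}\right)^{2/(\alpha-1)}\d z<\infty,
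	\end{equation}
	then $\P\{\zeta\le T\}>0$ for every $T>0$. Otherwise $\zeta=\infty$ almost surely.
\end{corollary}

The question has a long history when $\alpha=2$ and $\sigma(z)=z^\gamma$, on a circle or a bounded interval. Mueller \cite{M91} proved that there is no explosion for $\gamma<3/2$. Mueller and Sowers \cite{MS} found explosion for large $\gamma$, and Mueller \cite{M00} extended this to all $\gamma>3/2$. The remaining exponent was settled by Salins \cite{Salins}, who showed that there is no explosion if $|\sigma(z)|\le C(1+|z|^{3/2})$. His theorem needs only this upper bound and allows signed solutions, so it is not contained in ours. Bezdek \cite{Bezdek} studied existence and blow-up for the fractional equation. For explosion caused by a \emph{drift} there is an integral criterion, that of Osgood; see \cite{BG,DKZ,FN}. We know of no earlier criterion for explosion caused by the noise, and of no earlier two-sided bound like \eqref{eq:main}, even for powers.

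The next corollary locates the transition inside the gap between \cite{M00} and \cite{Salins}. It also makes the non-explosion theorems quantitative.

\begin{corollary}\label{cor:ex}
	Let $\gamma_c:=(\alpha+1)/2$.
	\begin{enumerate}
	\item[(i)] If $\sigma(z)=z^{\gamma_c}[\log(\e+z)]^\lambda$ with $\lambda\ge0$, then $\P\{\zeta<\infty\}>0$ if and only if $\lambda>(\alpha-1)/2$.
	\item[(ii)] If $\sigma(z)=z^\gamma$, then for every $T>0$, as $h\to\infty$,
	\[
		\P\Big\{\sup_{t\le T}\|u_t\|_\infty\ge h\Big\}\asymp
		\begin{cases}
			h^{-(\alpha+1-2\gamma)/(\alpha-1)}&\text{if $1<\gamma<\gamma_c$},\\
			1/\log h&\text{if $\gamma=\gamma_c$}.
		\end{cases}
	\]
	\end{enumerate}
\end{corollary}

Half of the method applies in higher dimensions. Consider \eqref{SHE} on $\T^d$, with a centered Gaussian noise $\xi$ that is white in time and has a spatial covariance $f(x-y)$ such that
\begin{equation}\label{Riesz}
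	f(x)\asymp|x|^{-\beta}\quad(x\in\T^d),
	\qquad 0<\beta<\min(\alpha,d).
\end{equation}
Here $\alpha$ may be any number in $(0,2]$, and $u_0$ and $\sigma$ are as before.

\begin{theorem}\label{th:color}
	Assume \eqref{Riesz}, and suppose that \eqref{H} holds with
	\[
		a>1+\frac{\alpha-\beta}{2d}.
	\]
	Then $\P\{\zeta\le T\}>0$ for every $T>0$.
\end{theorem}

Salins and Zhang \cite{SZ} extended the theorem of \cite{Salins} to colored noise. For the Laplacian and a covariance of type \eqref{Riesz}, their theorem excludes explosion for $\sigma(z)=z^\gamma$ when $\gamma\le1+(2-\beta)/(2d)$. Theorem \ref{th:color} shows that this exponent cannot be improved.

The function $\ell$ can be interpreted through the work of Foondun, Khoshnevisan and Mahboubi \cite{FKM} on the gradient of $u$; see also \cite{DNP} for a space-time version. They showed that an increment of $u$ over a short distance $\varepsilon$ is produced by the noise in a box of size about $\varepsilon^\alpha\times\varepsilon$. In that box $\sigma(u)$ can be frozen, and so the increment has order $\sigma(u)\varepsilon^{(\alpha-1)/2}$. This is comparable to $u$ itself when $\varepsilon=\ell(u)$. A peak of height $z$ should therefore have width $\ell(z)$, and \eqref{test} says that an infinitely high peak of this shape has finite mass.

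We work at the scale $\ell(z)$ and at all heights simultaneously. Section \ref{sec:av} shows that the noise dominates the heat flow over distances larger than $\ell(z)$. Section \ref{sec:loc} shows, by a localization in the spirit of theirs, that mass can be lifted to height $z$ only through boxes of size $\ell(z)^\alpha\times\ell(z)$ in which the noise is strong. Several other ingredients are borrowed. The martingale property of the total mass has been central since \cite{M91}, and the picture of a cascade of peaks is from \cite{MS,M00}. Salins \cite{Salins} compared the growth of the supremum with the quadratic variation of the mass, and Lemma \ref{lem:loc} is a box-by-box form of the factorization bound that he used. The penalized equations of Section \ref{sec:proof} come from the theory of reflected SPDEs \cite{DP,NP}.

The letters $c$ and $C$ stand for positive finite constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants. On a torus, $|x|$ is the distance from $x$ to $0$.

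\section{Preliminaries}
In this section and the next we treat both kinds of noise, with the convention that \emph{white noise corresponds to $d=\beta=1$}. Write $\|\psi\|_\xi^2$ for $\int\psi^2$ in the white case, and for $\iint\psi(x)\psi(y)f(x-y)\,\d x\,\d y$ in the colored case. Let $P_t:=\e^{t\cL}$, with kernel $p_t$.

Solutions are understood in the mild sense,
\[
	u_t(x)=(P_tu_0)(x)+\int_{(0,t)\times\T^d}p_{t-s}(x-y)\sigma(u_s(y))\,\xi(\d s\,\d y),
\]
with $\sigma:=0$ on $(-\infty,0)$. When the noise coefficient and the drift, if there is one, are globally Lipschitz, there is a unique continuous solution. It is a strong Markov process and satisfies the usual weak formulation \cite{Dalang,SS,Walsh}. Up to time $\zeta_h$, the solution of \eqref{SHE} is by definition the solution with coefficient $\sigma(\cdot\wedge h)$.

The following comparison principle is standard. It shows in particular that $u\ge0$.

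\begin{lemma}\label{lem:comp}
	Let $v$ and $v'$ be driven by the same noise, with the same Lipschitz noise coefficient and with Lipschitz drift functions $F\le F'$. If $v_0\le v_0'$, then $v\le v'$ a.s.
\end{lemma}

\begin{proof}
	We recall the argument of \cite{DP}. Replace $\xi$ by $P_\varepsilon\xi$, whose spatial covariance is bounded. Since $\langle\psi_+,\cL\psi\rangle\le0$, It\^o's formula gives
	\[
		\E\|(v_t-v_t')_+\|_{L^2}^2\le C_\varepsilon\int_0^t\E\|(v_s-v_s')_+\|_{L^2}^2\,\d s,
	\]
	so the left side vanishes. As $\varepsilon\downarrow0$, the regularized solutions converge in $L^2(\P)$ at every point, by the Walsh isometry and Gronwall's lemma.
\end{proof}

We extend \eqref{ell} by setting $\ell(z):=(z/\sigma(z))^{2/(\alpha-\beta)}$, and define
\[
	\sigma_n:=\sigma(2^n),\qquad\ell_n:=\ell(2^n),\qquad m_n:=2^n\ell_n^d.
\]
Think of $m_n$ as the mass of a peak of height $2^n$. By \eqref{H}, we have $\ell_n\to0$, $\ell_{n+1}\asymp\ell_n$ and $m_{n+1}\asymp m_n$. In the white case,
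\begin{equation}\label{Ssum}
	\cS(h)\asymp\sum_{n=0}^Nm_n\qquad(2^N\le h\le2^{N+1},\ N\ge1).
\end{equation}
It is therefore enough to prove \eqref{eq:main} for $h=2^N$ with $N$ large.

The total mass $M_t:=\int u_t(x)\,\d x$, stopped at $\zeta_h$, is a bounded continuous martingale, and $\d\langle M\rangle_t=\|\sigma(u_t)\|_\xi^2\,\d t$. At least half of the mass lies in the set $\{u_t\ge M_t/2\}$. Hence
\begin{equation}\label{clock}
	\|\sigma(u_t)\|_\xi\ge c\int\sigma(u_t(x))\,\d x\ge cM_t\inf_{z\ge M_t/2}\frac{\sigma(z)}{z}.
\end{equation}
By \eqref{H}, the right side is at least $c\,\sigma(M_t)$ when $M_t\ge2$.

The last lemma of this section allows us to assume that the initial mass is large.

\begin{lemma}\label{lem:start}
	Given $T>0$ and $\mu>M_0$, there is $c>0$ such that, for all $h$,
	\[
		\P\{\zeta_h\le2T\}\ge c\,\inf_\psi\P_\psi\{\zeta_h\le T\}.
	\]
	The infimum is over all continuous initial functions $\psi\ge0$ of mass $\mu$.
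\end{lemma}

\begin{proof}
	Up to time $\zeta_h$ we may write $M_t=W(\langle M\rangle_t)$, where $W$ is a Brownian motion started at $M_0$. By \eqref{clock}, the clock $\langle M\rangle$ runs at speed at least some $c_0>0$ while $M\ge M_0/2$. The event that $W$ hits $\mu$ before it hits $M_0/2$, and before time $c_0T$, has a positive probability that does not depend on $h$. On this event, either $\zeta_h\le T$ or $M$ reaches $\mu$ by time $T\wedge\zeta_h$. Now apply the strong Markov property.
\end{proof}

\section{Local averages}\label{sec:av}
The goal of this section is an \emph{upper} bound for $\langle M\rangle$. No constant in it depends on $u_0$, $h$ or $n$.

Let $s:=1/(a-1)$ and fix $q>d(1+s)/2$. Let $\phi$ be the probability density on $\R^d$ that is proportional to $(1+|x|^2)^{-q}$. For $0<L\le1$, let $\phi_L$ be the periodization of $L^{-d}\phi(\cdot/L)$. Then, on $\T^d$,
\begin{equation}\label{phi}
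	\phi_L(x)\asymp L^{-d}(1+|x|/L)^{-2q}
	\qquad\text{and}\qquad
	\cL\phi_L\ge-CL^{-\alpha}\phi_L.
\end{equation}
For the second bound it suffices, by scaling, to show that $\cL\phi\ge-C\phi$ on $\R^d$. When $\alpha=2$ this holds because $|D^2\phi|\le C\phi$. When $\alpha<2$, write
\[
	\cL\phi(x)=c\int[\phi(x+y)+\phi(x-y)-2\phi(x)]\,|y|^{-d-\alpha}\,\d y.
\]
The bracket is at least $-C\phi(x)|y|^2$ for $|y|\le1$, and at least $-2\phi(x)$ for $|y|>1$.

For fixed $x$ and up to time $\zeta_h$, the local average $w:=(\phi_L*u_t)(x)$ is a semimartingale. By \eqref{phi}, its drift is at least $-CL^{-\alpha}w$. Its quadratic variation grows at the rate
\[
	\Gamma:=\|\phi_L(x-\cdot)\,\sigma(u_t)\|_\xi^2.
\]
We first show that $\Gamma$ is at least what it would be if the coefficient were frozen at $\sigma(w)$.

\begin{lemma}\label{lem:freeze}
	There are constants $c,w_0>0$ such that $\Gamma\ge cL^{-\beta}\sigma(w)^2$ whenever $0<L\le1$ and $w\ge w_0$.
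\end{lemma}

\begin{proof}
	Let $\omega(y):=(1+|x-y|/L)^d$. Then
	\begin{equation}\label{Gamma}
		\Gamma\ge cL^{-\beta}\left(\int\phi_L(x-y)\,\frac{\sigma(u_t(y))}{\omega(y)}\,\d y\right)^2.
	\end{equation}
	For white noise this is the Cauchy--Schwarz inequality, since $\int\omega^{-2}\le2L$. For colored noise it follows from $f(y-y')\ge cL^{-\beta}/(\omega(y)\omega(y'))$.

	By the choice of $q$, there is $\delta\in(0,1)$ such that $\delta\int\phi_L(x-y)\omega(y)^s\,\d y\le\frac12$ for all $L$. So the set $D:=\{y:\ u_t(y)\ge\delta w\,\omega(y)^s\}$ satisfies
	\[
		\int_D\phi_L(x-y)u_t(y)\,\d y\ge w/2.
	\]
	If $w\ge w_0:=1/\delta$, then \eqref{H} gives, for $y\in D$,
	\[
		\frac{\sigma(u_t(y))}{u_t(y)}\ge K^{-1}\omega(y)^{s(a-1)}\,\frac{\sigma(\delta w)}{\delta w}
		\ge c\,\omega(y)\,\frac{\sigma(w)}{w}.
	\]
	Therefore the integral in \eqref{Gamma} is at least $c\,\sigma(w)$.
\end{proof}

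Define a convex function $g\in C^2[0,\infty)$ by
\[
	g(0)=g'(0)=0,\qquad g''(r)=(r-1)_+\,r^{-1-a}.
\]
Since $a>1$, we have $0\le g'(r)\le C\min\{1,(r-1)_+^2\}$. Consequently,
\begin{equation}\label{g}
	0\le g(r)\le Cr\qquad\text{and}\qquad g'(r)\le Cr^ag''(r).
\end{equation}
Let $A\ge1$ be a constant, to be fixed in the next proof, and put $L_n:=A\ell_n$. Choose $n_1\ge1$ so that $2^{n_1}\ge w_0$ and $L_n\le1/4$ for all $n\ge n_1$. We write $w_n(t,x)$ and $\Gamma_n(t,x)$ for $w$ and $\Gamma$ when $L=L_n$, and set
\[
	I_n(t):=\int_{\T^d}g''\big(2^{-n}w_n(t,x)\big)\,\Gamma_n(t,x)\,\d x.
\]

\begin{proposition}\label{pr:occ}
	If $A$ is large enough, then for all $n\ge n_1$, all $h$, and all bounded stopping times $\tau\le\zeta_h$,
	\[
		\E\int_0^\tau I_n(t)\,\d t\le C2^nM_0.
	\]
\end{proposition}

\begin{proof}
	Fix $x$ and let $r:=2^{-n}w_n(t,x)$. By It\^o's formula and \eqref{g}, the drift of $2^ng(r)$ is at least
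	\begin{equation}\label{drift}
		\tfrac12\,2^{-n}g''(r)\,\Gamma_n-CL_n^{-\alpha}\,2^nr^{1+a}g''(r).
	\end{equation}
	Both terms vanish when $r\le1$. When $r>1$, we use Lemma \ref{lem:freeze}, \eqref{H}, and the identity $\sigma_n^2=4^n\ell_n^{\beta-\alpha}$ to get
	\[
		\Gamma_n\ge cL_n^{-\beta}r^{2a}\sigma_n^2=cA^{\alpha-\beta}L_n^{-\alpha}\,4^nr^{2a}.
	\]
	The constants so far do not depend on $A$, and $2a\ge1+a$. We may thus fix $A$ so large that \eqref{drift} is at least $\frac14 2^{-n}g''(r)\Gamma_n$. Take expectations and integrate in $x$. This gives
	\[
		\tfrac14\,2^{-n}\,\E\int_0^\tau I_n(t)\,\d t
		\le\E\int2^ng\big(2^{-n}w_n(\tau,x)\big)\,\d x\le C\,\E M_\tau=CM_0.\qedhere
	\]
\end{proof}

Proposition \ref{pr:occ} controls the noise where $w_n$ is of order $2^n$. We show next that every point has this property for some $n$.

By \eqref{phi} and the relation $L_{n+1}\asymp L_n$, there is $B\ge2$ such that, for $n\ge n_1$,
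\begin{equation}\label{Harnack}
	w_n(t,y)\le Bw_{n+1}(t,y),\qquad w_n(t,x)\le Bw_n(t,y)\quad\text{if $|x-y|\le L_n$}.
\end{equation}
Define
\[
	E_n(t):=\{y\in\T^d:\ 2B\le2^{-n}w_n(t,y)\le4B^2\}.
\]
If $x$ is within distance $L_n$ of $E_n(t)$, then
\begin{equation}\label{near}
	2\le2^{-n}w_n(t,x)\le4B^3,\qquad\text{and so}\qquad g''\big(2^{-n}w_n(t,x)\big)\ge c.
\end{equation}

\begin{lemma}\label{lem:cover}
	There is a constant $\mu_0\ge2$ such that, if $M_t\ge\mu_0$ and $\|u_t\|_\infty\le2^N$, then the sets $E_n(t)$ with $n_1\le n<N$ cover $\T^d$.
\end{lemma}

\begin{proof}
	The kernel $\phi_{L_{n_1}}$ is bounded below on $\T^d$. So we can choose $\mu_0$ such that $M_t\ge\mu_0$ implies $2^{-n_1}w_{n_1}(t,y)\ge2B$ for all $y$. On the other hand, $2^{-n}w_n(t,y)\le1$ for $n\ge N$. Given $y$, let $n$ be the last index for which $2^{-n}w_n(t,y)\ge2B$. Then $n_1\le n<N$, and $w_n(t,y)\le Bw_{n+1}(t,y)\le4B^22^n$.
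\end{proof}

\begin{corollary}\label{cor:QV}
	Suppose that $\xi$ is white. If $\tau\le\zeta_{2^N}$ is a bounded stopping time and $M\ge\mu_0$ on $[0,\tau]$, then
	\[
		\E\langle M\rangle_\tau\le CM_0\,\cS(2^N).
	\]
\end{corollary}

\begin{proof}
	By Fubini's theorem, \eqref{phi} and \eqref{near},
	\begin{align*}
		I_n(t)&=\int\sigma(u_t(y))^2\int g''\big(2^{-n}w_n(t,x)\big)\,\phi_{L_n}(x-y)^2\,\d x\,\d y\\
		&\ge\frac{c}{L_n}\int_{E_n(t)}\sigma(u_t(y))^2\,\d y.
	\end{align*}
	Lemma \ref{lem:cover} and Proposition \ref{pr:occ} now give $\E\langle M\rangle_\tau\le CM_0\sum_{n_1\le n<N}2^nL_n$. Since $2^nL_n=Am_n$, the result follows from \eqref{Ssum}.
\end{proof}

\section{Localization}\label{sec:loc}
In this section and the next, $\xi$ is white noise on $\R_+\times\T$. We fix $T>0$ and write $\iint$ for the integral over $[0,T]\times\T$. No constant in this section depends on $T$.

Let $0<\ell\le1/8$. Tile $\R_+\times\T$ by congruent closed boxes $Q$ of duration $\ell^\alpha$ and of width between $\ell$ and $2\ell$. Given a bounded predictable field $G$ that vanishes after time $T$, define
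\begin{equation}\label{Z}
	Z_t(x):=\int_{(0,t)\times\T}\e^{-(t-s)/\ell^\alpha}p_{t-s}(x-y)G_s(y)\,\xi(\d s\,\d y).
\end{equation}
This field solves $\partial_tZ=\cL Z-\ell^{-\alpha}Z+G\xi$. The damping removes the noise that is much older than one box. As in \cite{FKM}, what remains has size $\ell^{(\alpha-1)/2}$ times the local size of $G$.

\begin{lemma}\label{lem:loc}
	There is $k_0=k_0(\alpha)$ such that, for every $k\ge k_0$,
	\[
		\sum_Q\E\sup_Q|Z|^k\le\frac{C}{\ell^{1+\alpha}}\,\E\iint\big|\ell^{(\alpha-1)/2}G\big|^k,
	\]
	where $C$ depends only on $\alpha$ and $k$.
\end{lemma}

\begin{proof}
	Measure space in units of $\ell$ and time in units of $\ell^\alpha$. This replaces $G$ by $\ell^{(\alpha-1)/2}G$, and reduces the claim to the case $\ell=1$ on a circle of length at least $8$. On such a circle, uniformly in its length,
	\[
		\|p_s\|_\infty\le C(1+s^{-1/\alpha}),\qquad\int(1+|y|)\,p_s(y)\,\d y\le C(1+s).
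	\]
	Fix $0<\nu<(\alpha-1)/(2\alpha)$. Below, $*$ denotes space-time convolution, and all kernels vanish for $s\le0$. The factorization formula \cite{DaPKZ} states that $Z=\pi^{-1}\sin(\pi\nu)\,K_1*Y$, where $K_1(s,y):=s^{\nu-1}\e^{-s}p_s(y)$ and
	\[
		Y_t(x):=\int(t-s)^{-\nu}\e^{-(t-s)}p_{t-s}(x-y)G_s(y)\,\xi(\d s\,\d y).
	\]
	The kernel $K_2(s,y):=s^{-2\nu}\e^{-2s}p_s(y)^2$ is integrable, because $2\nu+1/\alpha<1$. The Burkholder--Davis--Gundy and Young inequalities yield
	\begin{equation}\label{Y}
		\E\|Y\|_{L^k}^k\le C\,\E\|K_2*G^2\|_{L^{k/2}}^{k/2}\le C\,\E\|G\|_{L^k}^k.
	\end{equation}

	Next let $K_3(s,y):=\e^{-s}(1+|y|)^{-2}$ and $k':=k/(k-1)$. If $k\ge3$, then
	\[
		\int K_1^{k'}K_3^{1-k'}\,\d s\,\d y
		\le C\int_0^\infty s^{(\nu-1)k'}\e^{-s}(1+s^{-1/\alpha})^{k'-1}(1+s)\,\d s,
	\]
	and this is finite when $k$ is large. H\"older's inequality then gives the pointwise bound $|Z|^k\le CK_3*|Y|^k$. Finally,
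	\[
		\sum_Q\ \sup_{(t,x)\in Q}K_3(t-s,x-y)\le C
	\]
	uniformly in $(s,y)$. Thus $\sum_Q\sup_Q|Z|^k\le C\|Y\|_{L^k}^k$, and \eqref{Y} completes the proof.
\end{proof}

We apply this to an equation in which the mass above height $h$ is removed at a large rate $\Lambda$. Let $H\ge h\ge2$, let $\kappa\ge0$ be a Lipschitz function with $\kappa(0)=0$, and let $v\ge0$ solve
\begin{equation}\label{pen}
	\partial_tv=\cL v-\kappa(v)-\Lambda(v-h)_++\sigma(v\wedge H)\,\xi,\qquad v_0=u_0.
\end{equation}

\begin{proposition}[Localization of the flux]\label{pr:flux}
	Suppose that $\ell:=\ell(h)\le1/8$ and $\|u_0\|_\infty\le h/4$. Then, for every $k\ge k_0$,
	\[
		\frac{\Lambda}{h\ell}\,\E\iint(v-h)_++\P\Big\{\sup_{[0,T]\times\T}v\ge h\Big\}
		\le\frac{C}{\ell^{1+\alpha}}\,\E\iint\left(\frac{\sigma(v\wedge H)}{\sigma(h)}\right)^k,
	\]
	where $C$ depends only on $\alpha$, $\sigma$ and $k$.
\end{proposition}

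\begin{proof}
	Define $Z$ by \eqref{Z} with $G:=\sigma(v\wedge H)\1_{[0,T]}$. Write $\eta:=\Lambda(v-h)_+$ and
	\[
		X:=\sum_Q\Big(\frac8h\sup_Q|Z|\Big)^k,\qquad
		V:=\frac{1}{\ell^{1+\alpha}}\iint\1_{\{v\ge h/2\}}.
	\]
	We have $\ell^{(\alpha-1)/2}/h=1/\sigma(h)$ and $\sigma(h/2)\ge c\,\sigma(h)$. So, by Lemma \ref{lem:loc}, $\E(X+V)$ is bounded by the right side of the proposition. It suffices to prove the two pathwise statements
	\begin{equation}\label{path}
		\iint\eta\le Ch\ell\,(X+V),\qquad
		X+V\ge c\ \text{ on }\Big\{\sup_{[0,T]\times\T}v\ge h\Big\}.
	\end{equation}
	Both rest on the fact that, on $[0,T]$ and in the mild sense,
	\begin{equation}\label{PDE}
		(\partial_t-\cL)(v-Z)=\ell^{-\alpha}Z-\kappa(v)-\eta.
	\end{equation}

	Call a box $Q$ \emph{bad} if it meets $[0,T]\times\T$ and $z_Q:=\sup_Q|Z|>h/8$. Let $3Q$ be the union of $Q$ and its neighbors. Choose smooth functions $\psi_Q$ on $\R_+\times\T$ such that $\1_Q\le\psi_Q\le\1_{3Q}$ and $\|(\partial_t-\cL)\psi_Q\|_{L^1}\le C\ell$; this is possible by scaling. Put
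	\[
		Z^*:=\sum_{Q\text{ bad}}z_Q\psi_Q,\qquad U:=v-Z+Z^*.
	\]
	Then $U\ge v-h/8$ on $[0,T]\times\T$, and $\sum_{Q\text{ bad}}z_Q\le hX$.

	Let $\Psi$ be a convex $C^2$ function with $\Psi=0$ on $(-\infty,3h/4]$ and $\Psi'=1$ on $[7h/8,\infty)$. Convexity implies $\int\Psi'(\psi)\cL\psi\le0$ for smooth $\psi$. Apply this with $\psi=P_\varepsilon U_t$ and let $\varepsilon\downarrow0$, to get
	\[
		0\le\int\Psi(U_T)\le\int\Psi(U_0)+\iint\Psi'(U)\,(\partial_t-\cL)U.
	\]
	Now $\Psi'(U)=1$ wherever $\eta>0$, and $\Psi(U_0)\le Z_0^*$. So \eqref{PDE} gives
	\[
		\iint\eta\le\int Z_0^*+\iint|(\partial_t-\cL)Z^*|+\ell^{-\alpha}\iint\Psi'(U)\,|Z|.
	\]
	The first two terms are at most $Ch\ell X$. For the third, we split $[0,T]\times\T$ into three parts.
	\begin{itemize}
	\item The bad boxes contribute at most $2\ell\sum_{Q\text{ bad}}z_Q\le2h\ell X$.
	\item On their remaining neighbors, $|Z|\le h/8$. There are at most $X$ bad boxes, so these neighbors contribute at most $Ch\ell X$.
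	\item Elsewhere $Z^*=0$ and $|Z|\le h/8$, so that $\Psi'(U)>0$ forces $v\ge h/2$. This part contributes at most $h\ell V$.
	\end{itemize}
	This proves the first half of \eqref{path}.

	For the second half we may assume that $X<1$, so that $|Z|\le h/8$ everywhere. Let $t\le T$ be the first time at which $v_t(x)=h$ for some $x$. By \eqref{PDE}, for $0<s\le t\wedge\ell^\alpha$,
	\[
		h=v_t(x)\le(P_sv_{t-s})(x)+\tfrac38h.
	\]
	Since $u_0\le h/4$, this implies $t>\ell^\alpha$. Since $v_{t-s}\le h$, it also implies $(P_s\1_{\{v_{t-s}\ge h/2\}})(x)\ge1/4$. For $\ell^\alpha/2\le s\le\ell^\alpha$ we have $\|p_s\|_\infty\le C/\ell$, and so the set $\{v_{t-s}\ge h/2\}$ has measure at least $c\ell$. Integrating over these $s$ gives $V\ge c$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
Let $h=2^N$, with $N$ large.

\begin{proof}[Proof of the lower bound]
	By Lemma \ref{lem:start}, we may assume that $M_0=\mu$, where $\mu\ge4\mu_0$ is a large constant, provided that our bound does not depend on $u_0$ in any other way. We may also assume that $\|u_0\|_\infty<h$. Let
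	\[
		\tau:=T\wedge\zeta_h\wedge\inf\{t:\ M_t\le\mu/2\},\qquad r_t:=4M_t/\mu.
	\]
	Apply It\^o's formula to $g(r_t)$. By \eqref{clock} and \eqref{g},
	\[
		\mu^{-2}\,\E\int_0^\tau g''(r_t)\,\sigma(M_t)^2\,\d t\le C\,\E g(r_\tau)\le C.
	\]
	For $t\le\tau$ we have $r_t\ge2$. Hence $g''(r_t)\ge\frac12r_t^{-a}$, and $\sigma(M_t)^2\ge c\,r_t^{2a}\sigma(\mu)^2$. It follows that
	\[
		\int_0^T\E(M_t;\,t<\tau)\,\d t\le C\mu\left(\frac{\mu}{\sigma(\mu)}\right)^2.
	\]
	Fix $\mu$ so large that the right side is at most $T\mu/8$. Then there is $t<T$ such that $\E(M_t;\,t<\tau)\le\mu/4$. By optional stopping,
	\[
		\mu=\E M_{t\wedge\tau}\le\frac\mu4+\frac\mu2+\E(M_{t\wedge\tau};\,\zeta_h\le T).
	\]
	The Cauchy--Schwarz inequality and Corollary \ref{cor:QV} now give
	\[
		\frac{\mu^2}{16}\le\E\big(M_{t\wedge\tau}^2\big)\,\P\{\zeta_h\le T\}
		\le\big(\mu^2+C\mu\,\cS(h)\big)\,\P\{\zeta_h\le T\}.
	\]
	Since $\cS(h)\ge\cS(2)>0$, this is the lower bound in \eqref{eq:main}.
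\end{proof}

\begin{proof}[Proof of the upper bound]
	We add a negative drift that makes height $h$ hard to reach, and then show that the drift has a small Girsanov cost.

	\emph{Step 1: the drift.} Fix $n_0\ge1$ such that $2^{n_0}\ge4\|u_0\|_\infty$ and $\ell_n\le1/8$ for all $n\ge n_0$. Let $N>n_0$. For the rest of the proof, $\sigma$ stands for $\sigma(\cdot\wedge h)$; this does not affect $\zeta_h$. Define
	\[
		R_n:=\sum_{j=n}^Nm_j\qquad(n_0\le n\le N).
	\]
	By \eqref{Ssum}, $R_{n_0}\ge c\,\cS(h)$. Since $m_n\asymp m_{n+1}$, there is an integer $r\ge1$, independent of $N$, such that
	\begin{equation}\label{ratio}
		R_{n+1}\le R_n\le2^rR_{n+1}.
	\end{equation}
	Let $\Theta\ge1$. Define $\theta(2^n):=\Theta/R_n$ for $n_0\le n\le N$, interpolate linearly, and extend $\theta$ by constants outside $[2^{n_0},2^N]$. Put
	\[
		\kappa:=\theta\sigma^2,\qquad\kappa_n:=\kappa(2^n)=\Theta\sigma_n^2/R_n.
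	\]
	The functions $\theta$ and $\kappa$ are bounded, Lipschitz and nondecreasing. Until $\Theta$ is chosen, the constants $c$ and $C$ do not depend on $N$, $T$, $\Theta$ or $\Lambda$.

	We need two elementary bounds. First, by \eqref{H},
	\begin{equation}\label{k1}
		\kappa_j/\kappa_n\le\sigma_j^2/\sigma_n^2\le C4^{-(n-j)}\qquad(n_0\le j\le n\le N).
	\end{equation}
	Second, suppose that $0<z\le2^n$, and let $j$ be the least integer $\ge n_0$ with $z\le2^j$. Then $\theta(2^n)/\theta(z)\le2^{r(n-j+1)}$ and $\sigma_n/\sigma(z)\ge K^{-1}2^{n-j}$. Therefore,
	\begin{equation}\label{k2}
		\left(\frac{\sigma(z)}{\sigma_n}\right)^{r+2}\le C\,\frac{\kappa(z)}{\kappa_n}\qquad(0\le z\le2^n).
	\end{equation}
	We fix $k:=\max\{k_0,(r+1)(r+2)\}$.

	\emph{Step 2: the balance of mass.} For $n_0\le n\le N$, let $v^n$ solve
	\[
		\partial_tv^n=\cL v^n-\kappa(v^n)-\Lambda(v^n-2^n)_++\sigma(v^n)\,\xi,\qquad v_0^n=u_0.
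	\]
	Lemma \ref{lem:comp} shows that $0\le v^{n_0}\le\dots\le v^N$. Let
	\[
		\Phi_n:=\Lambda\,\E\iint(v^n-2^n)_+
	\]
	be the mean amount of mass removed at height $2^n$. Integrating the equation gives
	\begin{equation}\label{balance}
		\E\int v_T^n+\E\iint\kappa(v^n)+\Phi_n=M_0.
	\end{equation}
	In particular, $\E\iint(v^n-2^n)_+\le M_0/\Lambda$. So replacing $v^n$ by $\bar v^n:=v^n\wedge2^n$ inside a Lipschitz function changes $\E\iint$ by $o(1)$. Here $o(1)$ refers to the limit $\Lambda\to\infty$, with $N$, $T$ and $\Theta$ fixed.

	Set $\bar v^{n_0-1}:=0$ and $\Phi_{n_0-1}:=M_0$, and define
	\[
		D_n:=\E\iint\big[\kappa(\bar v^n)-\kappa(\bar v^{n-1})\big]\ge0,
		\qquad\Sigma:=\sum_{n=n_0}^N\frac{D_n}{R_n}<\infty.
	\]
	By \eqref{balance} and the ordering of the $v^n$, we have $D_n\le\Phi_{n-1}-\Phi_n+o(1)$. Also, $R_{n+1}^{-1}-R_n^{-1}\le2^rm_n/R_n^2$ by \eqref{ratio}. Summation by parts yields
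	\begin{equation}\label{Abel}
		\Sigma\le\frac{M_0}{R_{n_0}}+2^r\sum_{n=n_0}^N\frac{m_n\Phi_n}{R_n^2}+o(1).
	\end{equation}

	\emph{Step 3: the reverse inequality.} Note that $\ell_n^{-1-\alpha}=\sigma_n^2/m_n^2$. Proposition \ref{pr:flux} therefore gives
	\begin{equation}\label{J}
		\frac{\Phi_n}{m_n}+\P\Big\{\sup_{[0,T]\times\T}v^n\ge2^n\Big\}\le CJ_n+o(1),
	\end{equation}
	where
	\[
		J_n:=\frac{\sigma_n^2}{m_n^2}\,\E\iint\left(\frac{\sigma(\bar v^n)}{\sigma_n}\right)^k.
	\]
	The sequence $\kappa(\bar v^j)$ is nondecreasing in $j$, and $\kappa(\bar v^j)\le\kappa_j$. So \eqref{k2} and a telescoping sum give the pointwise bound
	\[
		\left(\frac{\sigma(\bar v^n)}{\sigma_n}\right)^k
		\le C\left(\frac{\kappa(\bar v^n)}{\kappa_n}\right)^{r+1}
		\le\frac{C}{\kappa_n}\sum_{j=n_0}^n\left(\frac{\kappa_j}{\kappa_n}\right)^r
		\big[\kappa(\bar v^j)-\kappa(\bar v^{j-1})\big].
	\]
	Integrate this bound, and use \eqref{k1} and then \eqref{ratio}, to find that
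	\[
		\frac{m_n^2}{R_n^2}\,J_n
		\le\frac{C}{\Theta R_n}\sum_{j=n_0}^n4^{-r(n-j)}D_j
		\le\frac C\Theta\sum_{j=n_0}^n2^{-r(n-j)}\,\frac{D_j}{R_j}.
	\]
	Summing over $n$ gives
	\begin{equation}\label{sumJ}
		\sum_{n=n_0}^N\frac{m_n^2}{R_n^2}\,J_n\le\frac C\Theta\,\Sigma.
	\end{equation}
	From \eqref{Abel}, \eqref{J} and \eqref{sumJ} we get $\Sigma\le M_0/R_{n_0}+C_1\Sigma/\Theta+o(1)$, with a constant $C_1\ge1$ that does not depend on $\Theta$. We now choose $\Theta:=2C_1$, and obtain
	\begin{equation}\label{Sigma}
		\Sigma\le\frac{2M_0}{R_{n_0}}+o(1).
	\end{equation}
	Let $\mathcal A:=\{\sup_{[0,T]\times\T}v^N\ge h\}$. Because $R_N=m_N$, the last term of the sum in \eqref{sumJ} is $J_N$. So \eqref{J} gives
	\begin{equation}\label{PA}
		\P(\mathcal A)\le C\Sigma+o(1).
	\end{equation}

	\emph{Step 4: removing the drift.} Let
	\[
		\tau:=T\wedge\inf\{t:\ \|v_t^N\|_\infty\ge h\},\qquad
		\psi:=\theta(v^N)\sigma(v^N)\1_{[0,\tau]}.
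	\]
	The field $\psi$ is bounded, and $\psi^2\le(\theta\kappa)(\bar v^N)$. Almost everywhere, $\theta'\sigma^2\le\kappa'$ and hence $(\theta\kappa)'\le2\theta\kappa'$. Telescoping along $\bar v^{n_0-1}\le\dots\le\bar v^N$ yields
	\begin{equation}\label{cost}
		\E\iint\psi^2\le2\sum_{n=n_0}^N\theta(2^n)D_n=2\Theta\Sigma.
	\end{equation}
	Define $\Q$ by $\d\Q/\d\P:=\exp(\int\psi\,\d\xi-\frac12\iint\psi^2)$. Under $\Q$, the field $\xi-\psi$ is a white noise, and $v^N$ solves \eqref{SHE} with that noise up to time $\tau$. By uniqueness, $\Q(\mathcal A)=\P\{\zeta_h\le T\}$. Jensen's inequality under $\P$ gives
	\[
		-\tfrac12\Q(\mathcal A)\ge\log\E_{\Q}\big(\e^{-\1_{\mathcal A}}\big)
		\ge-\P(\mathcal A)-\tfrac12\,\E\iint\psi^2.
	\]
	Combine this with \eqref{Sigma}, \eqref{PA} and \eqref{cost}, and let $\Lambda\to\infty$. The result is
	\[
		\P\{\zeta_h\le T\}\le\frac{CM_0}{R_{n_0}}\le\frac{C}{\cS(h)}.
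	\]
	The constant does not depend on $T$, so we may let $T\to\infty$.
\end{proof}

\section{Proof of Corollaries \ref{cor:test} and \ref{cor:ex}}
As $h\uparrow\infty$, the events $\{\zeta_h\le T\}$ decrease to $\{\zeta\le T\}$. By Theorem \ref{th:main}, their probabilities have a positive limit if $\cS(\infty)<\infty$, and tend to $0$ otherwise. This proves Corollary \ref{cor:test}.

In part (i) of Corollary \ref{cor:ex} we have $\ell(z)=z^{-1}[\log(\e+z)]^{-2\lambda/(\alpha-1)}$, which is integrable at infinity exactly when $2\lambda>\alpha-1$. In part (ii) we have $\ell(z)=z^{-2(\gamma-1)/(\alpha-1)}$, and the claim follows by computing $\cS(h)$ in \eqref{eq:main}.\qed

\section{Proof of Theorem \ref{th:color}}
The new difficulty is that distant peaks are driven by correlated noise, so Corollary \ref{cor:QV} has to be replaced.

By Lemma \ref{lem:start}, it suffices to find a large $\mu$ such that $\P\{\zeta_h\le T\}\ge1/2$ for all $h=2^N$ and all initial functions of mass $\mu$. Let $\mu\ge4\mu_0$, and assume as we may that $\|u_0\|_\infty<h$. Define
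\[
	\tau:=T\wedge\zeta_h\wedge\inf\{t:\ |M_t-\mu|\ge\mu/2\}.
\]

Fix $t\le\tau$ and $n\ge n_1$. Partition $\T^d$ into congruent cubes whose diameter is at most $L_n$ and comparable to $L_n$. Let $Q_1,\dots,Q_J$ be the cubes that meet $E_n(t)$, and let $x_1,\dots,x_J$ be their centers. By \eqref{near}, $w_n\ge2^n$ on these cubes. Since $\int w_n(t,x)\,\d x=M_t\le2\mu$, we have
\begin{equation}\label{count}
	J\le C\mu/m_n.
\end{equation}

Put $\psi_i:=\sigma(u_t)\1_{Q_i}$. We claim that
\begin{equation}\label{orth}
	\langle\psi_i,\psi_j\rangle_\xi\le C\left(1+\frac{|x_i-x_j|}{L_n}\right)^{-\beta}\|\psi_i\|_\xi\,\|\psi_j\|_\xi.
\end{equation}
For equal or adjacent cubes this is the Cauchy--Schwarz inequality. For the other pairs, \eqref{Riesz} bounds the left side by $C|x_i-x_j|^{-\beta}\int\psi_i\int\psi_j$, and it also gives $\|\psi_i\|_\xi^2\ge cL_n^{-\beta}(\int\psi_i)^2$. This proves \eqref{orth}.

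Because $\beta<d$, the sum of $(1+|x_i-x_j|/L_n)^{-\beta}$ over $J$ distinct grid points $x_j$ is at most $CJ^{1-\beta/d}$. Because $f\ge0$, the norm $\|\cdot\|_\xi$ is monotone on nonnegative functions. Hence
\[
	\|\sigma(u_t)\1_{E_n(t)}\|_\xi^2\le\Big\|\sum_i\psi_i\Big\|_\xi^2\le CJ^{1-\beta/d}\sum_i\|\psi_i\|_\xi^2.
\]
For $x\in Q_i$, \eqref{phi} gives $\|\psi_i\|_\xi^2\le CL_n^{2d}\,\Gamma_n(t,x)$. Average this over $x\in Q_i$ and use \eqref{near}, to get $\sum_i\|\psi_i\|_\xi^2\le CL_n^dI_n(t)$. By \eqref{count} and Proposition \ref{pr:occ},
\[
	\E\int_0^\tau\|\sigma(u_t)\1_{E_n(t)}\|_\xi^2\,\d t
	\le C\left(\frac{\mu}{m_n}\right)^{1-\beta/d}m_n\,\mu=C\mu^{2-\beta/d}m_n^{\beta/d}.
\]

Condition \eqref{H} implies that $m_n\le C2^{n[1-2d(a-1)/(\alpha-\beta)]}$, which decays geometrically by the assumption on $a$. So Lemma \ref{lem:cover} and Minkowski's inequality give
\[
	\E\langle M\rangle_\tau\le C\mu^{2-\beta/d}\Big(\sum_{n\ge n_1}m_n^{\beta/(2d)}\Big)^2\le C\mu^{2-\beta/d},
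\]
where $C$ does not depend on $h$ or $\mu$.

By Chebyshev's inequality, $\P\{|M_\tau-\mu|\ge\mu/2\}\le C\mu^{-\beta/d}$. By \eqref{clock} and \eqref{H}, we have $\langle M\rangle_\tau\ge c\mu^2\tau$, and so $\P\{\tau=T\}\le C\mu^{-\beta/d}/T$. For large $\mu$, both probabilities are below $1/4$. Outside these two events, $\zeta_h=\tau\le T$.\qed

\section{Comments on the scale function}
The form of Theorem \ref{th:main} has a heuristic explanation in terms of the cascade of \cite{MS,M00}. Regard the peaks of height $2^n$ as the $n$th generation of a branching process. Each has mass $m_n$, and mass is conserved on average, so that generation should have mean size about $1/m_n$. Under suitable moment conditions, a branching process in a varying environment with these means survives $N$ generations with probability comparable to $1/\sum_{n\le N}m_n$; see \cite{Kersting}. The same picture suggests the drift in Section \ref{sec:proof}, since $1/R_n$ solves, up to constants, the Riccati recursion for the survival probability. The peaks of $u$ are not independent, and the proofs do not use this analogy.

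For the noise \eqref{Riesz}, the analogy predicts that explosion is possible if and only if
\[
	\int_1^\infty\left(\frac{z}{\sigma(z)}\right)^{2d/(\alpha-\beta)}\d z<\infty.
\]
We have not proved this. Theorem \ref{th:color} and the theorem of \cite{SZ} confirm it when $\alpha=2$ and $\sigma$ is a power.

\end{document}
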